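\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\title{Dissections, 2-orientations, and trees,\\
with a short proof of the closure bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fusy, Poulalhon and Schaeffer proved that a closure operation maps unrooted
binary trees bijectively onto the irreducible quadrangular dissections of a
hexagon. We give a short proof of this theorem, including its bicolored version
and the description of the inverse mapping by the unique tri-orientation
without clockwise circuit.

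The proof takes place on the dissection itself and uses only Euler's relation
and elementary facts on plane graphs. It needs no Schnyder wood, lattice of
orientations, geodesic decomposition or general bijective scheme.
\end{abstract}

\section{Introduction}

While counting 3-connected planar maps, \citet{MS} found that there are
\begin{equation}\label{eq:count}
\frac{6}{n+2}\cdot\frac1{n+1}\binom{2n}{n}
\end{equation}
ways to cut a rooted hexagon into quadrangles, using $n$ inner vertices, so
that every 4-cycle bounds a face. Such dissections are called
\emph{irreducible}. The Catalan number in this formula was explained by
\citet*{FPS}, who also drew from their explanation an optimal encoding and a
random sampler for 3-connected planar graphs.

\subsection{Dissections and trees}

The purpose of this paper is to give an elementary proof of their main result.

\begin{theorem}[\citealp{FPS}]\label{thm:intro}
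For every $n\geq1$, the unrooted binary trees with $n$ nodes are in bijection
with the unrooted irreducible dissections of the hexagon with $n$ inner
vertices.
\end{theorem}

The bijection, called the \emph{closure}, extends the stems of a tree into
edges so as to form quadrangles. Its inverse is read from a canonical
\emph{tri-orientation} of the dissection. We prove the result in this precise
form: Theorems~\ref{thm:tri} and~\ref{thm:bij} below contain Theorems~4.4
and~4.7 of \citep{FPS}.

The difficulty is to find the tree in a given dissection. If a binary tree is
directed away from a node $r$, then $r$ has outdegree~3, the other nodes have
outdegree~2, and every node can be reached from $r$. In an irreducible
dissection, Euler's relation forces these same three properties on any
orientation that shares the edges among the inner vertices as evenly as
possible. We then remove the hexagon and cut edges along the outer face, one at
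a time, keeping the three properties. The tree that remains is binary, and each
cut is the reverse of a step of the closure.

\subsection{Earlier proofs and related constructions}

The original proof completes the dissection, passes to the derived map of an
associated 3-connected map, and transfers orientations in both directions. This
takes thirteen lemmas and propositions \citep[Section~8]{FPS}, and rests on
results of \citet{Fe} about $\alpha$-orientations and Schnyder woods.
\citet{BG} later recovered the bijection within their theory of irreducible
maps, in which maps are cut along geodesics into slices and the slices are
decomposed recursively.

The argument closest to ours is due to \citet[Section~4.1]{Fu}. It concerns
another family, the triangulations of the pentagon with no separating triangle
or quadrangle; for the hexagon, that paper refers to the original proof. It
starts from an orientation in which every vertex can be reached from a root,
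provided by \citet{BFL}. This orientation is made minimal by the theorem of
\citet{Fe}, a spanning tree is extracted by the theorem of \citet{Be} and is
bi-oriented, and the master bijection of \citet{BF} is applied. The idea of
trading a bi-oriented tree for a tree directed away from a root is thus already
present there, as is the link between separating cycles and reachability.

Our contribution is to apply this point of view to the hexagon and to dispense
with all four of those results. One extremal choice gives the outdegrees and
the reachability together (Lemma~\ref{lem:orient}). A walk along one cycle then
finds an edge to cut (Lemma~\ref{lem:cut}). This walk applies to any
orientation with the reachability property, so that no minimal orientation has
to be constructed beforehand.

Some smaller ingredients also have a history. Orientations of quadrangulations
with outdegree~2 are studied by \citet{FO}, and reversing paths is the
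classical way to obtain orientations with prescribed outdegrees, a question
that goes back to \citet{Ha}. Removing outer edges while preserving
accessibility is the method of \citet[Theorem~2.3]{AP}, who assume that the
orientation is minimal. The first case of Proposition~\ref{prop:unique} is the
usual argument for the uniqueness of a minimal orientation \citep{Os,Fe}, and
the second is a direct proof of the uniqueness of the tree of \citet{Be}.
Finally, the constructions and the two easy lemmas of Section~\ref{sec:bij}, as
well as the double counting of Section~\ref{sec:count}, come from \citep{FPS}.
They are proved again here, and no proof below relies on a cited result.

\subsection{Outline of the paper}

Section~\ref{sec:defs} introduces the objects and records the form of Euler's
relation that we use. Section~\ref{sec:bij} describes the closure and reduces
its bijectivity to Theorem~\ref{thm:tri}, a statement on tri-orientations.
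Section~\ref{sec:count} derives the rooted versions and
Formula~\eqref{eq:count}. The new argument is the proof of
Theorem~\ref{thm:tri}, given in Section~\ref{sec:proof}. The linear-time
orientation algorithm of \citep{FPS} is a separate result, which we do not
consider.

\section{Definitions}\label{sec:defs}

\subsection{Planar maps}

A \emph{map} is a connected graph drawn in the plane without crossings,
considered up to orientation-preserving homeomorphism. The unbounded face of a
plane graph is \emph{outer} and the other faces are \emph{inner}. The
\emph{degree} of a face is the number of edge-sides incident to it. Paths and
cycles are simple. Recall that if a plane graph has a cycle, then the boundary
of each of its faces contains a cycle.

\begin{lemma}\label{lem:euler}
Let $H$ be a plane graph made of a cycle of length $2p$, together with $m$
vertices and $q$ edges inside this cycle. If all inner faces have degree at
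least~4, then
\[
q\leq 2m+p-2,
\]
with equality if and only if $H$ is connected and all inner faces have
degree~4.
\end{lemma}

\begin{proof}
If $H$ has $c$ components, it has $q-m+c$ inner faces by Euler's relation.
Their degrees add up to $2q+2p$. Hence $2q+2p\geq4(q-m+c)\geq4(q-m+1)$.
\end{proof}

\subsection{Binary trees, and half-edges}

Each edge consists of two \emph{half-edges}, one at each end. A map may also
carry \emph{stems}, which are single half-edges attached to a vertex and
dangling in the outer face. Stems are not counted as edges. A \emph{binary
tree} is a map with stems that has no cycle and has three half-edges at each
vertex. Its vertices are called \emph{nodes}; the leaves in the usual sense are
the free ends of the stems. A binary tree with $n\geq1$ nodes has $n-1$ edges,
hence $n+2$ stems.

\subsection{Dissections}

A \emph{dissection} is a map without stems whose outer face is bounded by a
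6-cycle, the \emph{hexagon}, and whose inner faces have degree~4. Vertices and
edges are \emph{outer} if they belong to the hexagon and \emph{inner}
otherwise. The number $n$ of inner vertices is required to be positive. By
Lemma~\ref{lem:euler}, there are $2n+1$ inner edges. Since its faces have even
degree, a dissection is bipartite. A tree or a dissection is \emph{bicolored}
if it is given a proper coloring of its vertices in black and white.

A dissection $D$ is \emph{irreducible} if the interior of each of its 4-cycles
is a face. In this case $D$ has no multiple edges. Indeed, as long as there is
a 2-cycle, delete everything inside it together with one of its two edges,
chosen not on the hexagon. Inner faces keep degree~4, so in the final simple
map they are bounded by 4-cycles. They are therefore faces of $D$, and nothing
was deleted.

\section{Bijection between binary trees and irreducible dissections}
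\label{sec:bij}

\subsection{Closure mapping}

\paragraph{Partial closure.}
Walk around a map with stems, keeping the outer face on the right, and write
$\mathsf s$ for each stem and $\mathsf e$ for each edge-side. Suppose that this
cyclic word has a factor $\mathsf{seee}$. The corresponding \emph{local
closure} extends the stem along the three sides and attaches it in the corner
that follows them. The new edge, directed away from the vertex that carried the
stem, has a new inner face of degree~4 on its left and the outer face on its
right. In the word, $\mathsf{seee}$ is replaced by $\mathsf e$.

Starting from a binary tree $T$, perform local closures as long as possible.
Two occurrences of $\mathsf{seee}$ cannot overlap, so any two available local
closures commute. The final map is thus independent of the choices made. It is
the \emph{partial closure} of $T$.

\paragraph{Complete closure.}
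Twice the number of letters $\mathsf s$ minus the number of letters $\mathsf e$
is initially $2(n+2)-2(n-1)=6$, and local closures preserve this quantity. In
the partial closure, let $g_1,\dots,g_k$ be the numbers of edge-sides between
consecutive stems. Then $g_i\leq2$ and $\sum_i(2-g_i)=6$.

Draw a hexagon around the map and attach the stems to its vertices without
crossings. The face between the $i$-th stem and the next one has degree~4
exactly when it is incident to $2-g_i$ edges of the hexagon. These numbers are
nonnegative and add up to~6. Hence, up to rotating the hexagon, exactly one way
of attaching the stems produces a dissection. This dissection is the
\emph{closure} of $T$. Its inner vertices are the nodes of $T$.

\begin{lemma}\label{lem:irr}
For every binary tree $T$, the closure of $T$ is irreducible.
\end{lemma}

\begin{proof}
A 4-cycle with $m$ vertices inside has $2m$ edges inside, by
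Lemma~\ref{lem:euler}. Suppose that $m\geq1$, and let $r$ be one of these
vertices, which are all nodes of $T$. Direct the edges of $T$ away from $r$,
and each stem away from its node. Then $r$ has outdegree~3 and the other nodes
have outdegree~2. So the $m$ vertices are the origins of $2m+1$ edges, all
inside the cycle, which is impossible. Hence $m=0$, and the interior of the
cycle is a face.
\end{proof}

\subsection{Tri-orientations and opening}

A \emph{tri-orientation} of a dissection declares each half of each inner edge
to be \emph{outward} or \emph{inward}, in such a way that
\begin{itemize}
\item each inner vertex has three outward half-edges and each outer vertex has
none;
\item each inner edge has at least one outward half.
\end{itemize}
An edge is \emph{bi-oriented} if both its halves are outward. An edge $uv$ can
be \emph{traversed} from $u$ to $v$ if its half at $u$ is outward. A
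\emph{circuit} is a cycle with a direction in which all its edges can be
traversed. It is \emph{clockwise} if its interior lies on its right.

The closure of a binary tree $T$ carries a \emph{closure-tri-orientation}, in
which the outward half-edges are those of $T$.

\begin{lemma}\label{lem:nocw}
No circuit of a closure-tri-orientation is clockwise.
\end{lemma}

\begin{proof}
A circuit avoids the outer vertices, since it could not leave them. As $T$ has
no cycle, some edges of the circuit were created by local closures. When the
last of them was created, the whole circuit was present, and this edge had the
outer face on the right of its only direction of traversal. The interior of the
circuit is therefore on the left.
\end{proof}

The next theorem is the converse of these two lemmas. It is proved in
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:tri}
An irreducible dissection $D$ has exactly one tri-orientation without clockwise
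circuit. It is the closure-tri-orientation given by a binary tree whose closure
is $D$.
\end{theorem}

The \emph{opening} of $D$ is what remains when the hexagon and the inward
half-edges of this tri-orientation are erased.

\subsection{The closure is a bijection}

\begin{theorem}\label{thm:bij}
For $n\geq1$, the closure maps the binary trees with $n$ nodes bijectively onto
the irreducible dissections with $n$ inner vertices, and its inverse is the
opening.

For $i+j\geq1$, it maps the bicolored binary trees with $i$ black and $j$ white
nodes bijectively onto the bicolored irreducible dissections with $i$ black and
$j$ white inner vertices.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:irr} and Theorem~\ref{thm:tri}, the closures of binary trees
are exactly the irreducible dissections. If $D$ is the closure of $T$, then the
closure-tri-orientation is the one that defines the opening, by
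Lemma~\ref{lem:nocw}. So the opening of $D$ is $T$, and the closure is
injective. Finally, $T$ is a connected subgraph of the connected bipartite map
$D$ and spans its inner vertices. Hence the two bicolorations of $D$ restrict
to the two bicolorations of $T$.
\end{proof}

\section{Application: counting rooted dissections}\label{sec:count}

A binary tree is \emph{rooted} by marking a stem, and a dissection by marking
an outer vertex (equivalently, the outer edge that leaves this vertex
counterclockwise). Let $\cB'_n$ be the set of rooted binary trees with $n$
nodes and $\cD'_n$ the set of rooted irreducible dissections with $n$ inner
vertices. Let $\cB'_{ij}$ and $\cD'_{ij}$ be their bicolored analogues, where
the marked vertex of a dissection must be black. Let $\cB^\bullet_{ij}$ consist
of the trees of $\cB'_{ij}$ whose marked stem is at a black node.

\begin{corollary}
We have
\[
6\,|\cB'_n|=(n+2)\,|\cD'_n|,\qquad
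3\,|\cB'_{ij}|=(i+j+2)\,|\cD'_{ij}|,\qquad
3\,|\cB^\bullet_{ij}|=(2i-j+1)\,|\cD'_{ij}|.
\]
In particular, $|\cD'_n|$ is given by Formula~\eqref{eq:count}.
\end{corollary}

\begin{proof}
Count the irreducible dissections with both a marked outer vertex and a marked
stem of their opening. Either mark alone excludes nontrivial symmetries, so the
marks can be chosen in either order. There are six outer vertices, three of
them black. There are $n+2$ stems, of which $3i-(i+j-1)=2i-j+1$ are at black
nodes. The last assertion holds because $|\cB'_n|$ is the $n$-th Catalan
number.
\end{proof}

\section{Proof of Theorem~\ref{thm:tri}}\label{sec:proof}

Let $D$ be an irreducible dissection with $n$ inner vertices. We now use
ordinary orientations, in which each edge has one direction. Given an inner
vertex $r$, a \emph{2-orientation with root $r$} is an orientation of the inner
edges of $D$ in which $r$ has outdegree~3, the other inner vertices have
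outdegree~2, and the outer vertices have outdegree~0.

\subsection{Uniqueness of the tri-orientation}

\begin{proposition}\label{prop:unique}
Two tri-orientations $X$ and $X'$ of $D$ without clockwise circuit are equal.
\end{proposition}

\begin{proof}
In $X$, the $2n+1$ inner edges have $3n$ outward halves, so $n-1$ edges are
bi-oriented. These edges join inner vertices. They contain no cycle, since such
a cycle would be a circuit in both directions. Hence they form a tree $A$
spanning the inner vertices.

Fix an inner vertex $r$. Direct $A$ away from $r$, and give every other inner
edge its only direction of traversal. This yields a 2-orientation $O$ with root
$r$. In $X$, every inner edge can be traversed along $O$, and the edges of $A$
are those that can also be traversed against $O$. In particular, $(O,A)$
determines $X$. Define $(O',A')$ from $X'$ in the same way, with the same root.

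Suppose that $X\neq X'$. We exhibit a cycle that is a circuit of $X$ in one
direction and a circuit of $X'$ in the other. One of the two directions is
clockwise, which is a contradiction.

\emph{Case $O\neq O'$.} Consider the edges on which $O$ and $O'$ differ,
directed as in $O$. Since the outdegrees in $O$ and $O'$ agree, each vertex is
entered and left by equally many of these edges. So they contain a directed
cycle of $O$, and its reverse is a directed cycle of $O'$.

\emph{Case $O=O'$ and $A\neq A'$.} Some inner vertex $v\neq r$ is entered by
different edges in the two trees. Let $P$ and $P'$ be the paths from $r$ to $v$
in $A$ and $A'$, and let $w$ be the last vertex of $P$ before $v$ that lies on
$P'$. The portions $Q\subseteq P$ and $Q'\subseteq P'$ from $w$ to $v$ are
directed paths of $O$, and together they form a cycle. Following $Q'$ forward
and $Q$ backward gives a circuit of $X$. Following $Q$ forward and $Q'$
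backward gives a circuit of $X'$.
\end{proof}

\subsection{Existence of a 2-orientation}

For a set $S$ of inner vertices, let $q(S)$ be the number of inner edges each
of whose ends is in $S$ or on the hexagon.

\begin{lemma}\label{lem:sparse}
If $q(S)\geq2|S|+1$, then $S$ contains all the inner vertices.
\end{lemma}

\begin{proof}
Let $H$ be the subgraph of $D$ induced by $S$ and the outer vertices. It is
simple and bipartite, so the boundary of each inner face of $H$ contains a
cycle of length at least~4. Thus Lemma~\ref{lem:euler} applies with $p=3$, and
the hypothesis forces equality. Every inner face of $H$ is then the interior of
a 4-cycle, hence a face of $D$ by irreducibility. Therefore $H=D$.
\end{proof}

\begin{lemma}\label{lem:orient}
The dissection $D$ has a 2-orientation in which every inner vertex can be
reached from the root by a directed path.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sparse} with $S=\emptyset$, no inner edge joins two outer
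vertices. So the inner edges can be oriented with all outer vertices having
outdegree~0. Among such orientations, take one that minimizes the sum of the
squares of the outdegrees.

There are $2n+1$ inner edges, so some inner vertex $r$ has outdegree $a\geq3$.
Let $S$ be the set of inner vertices reachable from $r$, including $r$. If some
$v\in S$ had outdegree $b\leq1$, reversing a directed path from $r$ to $v$
would replace $(a,b)$ by $(a-1,b+1)$ and leave the other outdegrees unchanged.
This would decrease the sum of squares. Hence all vertices of $S$ have
outdegree at least~2, and at least $2|S|+1$ edges have their origin in $S$.

Each of these edges ends in $S$ or on the hexagon, so $S$ contains all inner
vertices by Lemma~\ref{lem:sparse}. As the outdegrees add up to $2n+1$, that of
$r$ is exactly~3 and those of the other inner vertices are exactly~2.
\end{proof}

\subsection{Existence of the tree}

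Call an oriented map \emph{$r$-reachable} if each of its vertices can be
reached from the vertex $r$ by a directed path. Reversing a directed cycle
changes neither this property nor the outdegrees.

\begin{lemma}\label{lem:cut}
Let $M$ be an $r$-reachable map that is not a tree. After reversing at most one
directed cycle, one can find an edge $e$ with the outer face on its right and
an inner face on its left, such that $M-e$ is $r$-reachable.
\end{lemma}

\begin{proof}
Let $C$ be a cycle contained in the boundary of the outer face. If $C$ is
directed clockwise, reverse it. Let $P$ be a shortest directed path from $r$ to
$C$; it uses no edge of $C$. From the end of $P$, walk clockwise along $C$, and
stop just before the first edge $e$ that is directed against the walk.

We have followed a directed path from $r$ to the head of $e$ without using $e$,
so $M-e$ is $r$-reachable. Since $e$ is directed counterclockwise on $C$, it
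has an inner face on its left and the outer face on its right.
\end{proof}

\begin{proposition}\label{prop:exist}
The dissection $D$ is the closure of a binary tree.
\end{proposition}

\begin{proof}
Orient $D$ as in Lemma~\ref{lem:orient}, with root $r$. Erase the hexagon and
turn the inner edges that ended on it into stems, which still count in the
outdegrees. Directed paths between inner vertices avoid the hexagon, so the
result is an $r$-reachable map $M_0$. The hexagon and the edges attached to it
were drawn in the outer face of $M_0$. Hence all stems lie in that face, and
the inner faces of $M_0$ are faces of $D$.

As long as the current map is not a tree, apply Lemma~\ref{lem:cut} and
\emph{cut} the edge $e$: detach it from its head, so that it becomes a stem at
its origin. This preserves the outdegrees and $r$-reachability, and merges one
inner face with the outer face. The process ends with an $r$-reachable tree
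$T$, whose edges are necessarily directed away from $r$. So $r$ has indegree~0
and outdegree~3, and every other vertex has indegree~1 and outdegree~2. Thus
$T$ is a binary tree.

Just after an edge $e$ is cut, the new stem is followed around the outer face
by the three other sides of the quadrangle that lay on the left of $e$. A local
closure therefore restores $e$. Undoing the cuts in reverse order, we obtain
$M_0$ from $T$ by local closures.

No local closure is possible in $M_0$. Indeed, a stem followed by three
edge-sides would give four consecutive sides of an inner face of $D$, leading
from an outer vertex to an inner vertex. But four consecutive sides of a
quadrangle return to their starting point. So $M_0$ is the partial closure of
$T$. Since $D$ is a dissection obtained by attaching the stems of $M_0$ to a
hexagon, it is the closure of $T$.
\end{proof}

By Proposition~\ref{prop:exist}, $D$ has a closure-tri-orientation. It has no
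clockwise circuit by Lemma~\ref{lem:nocw}, and it is the only such
tri-orientation by Proposition~\ref{prop:unique}. This proves
Theorem~\ref{thm:tri}, and with it Theorems~\ref{thm:bij}
and~\ref{thm:intro}.

\end{document}
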